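\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Blind quantum computation with a classical client and a trusted center\\ in four messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blind quantum computation (BQC) lets a client run a quantum algorithm on a server that learns only its size. The client can be completely classical if a trusted center first sends some qubits to the server. Bartusek and Malavolta recently showed that, assuming one-way functions, the number of these qubits can be independent of the computation. Their protocol, however, needs more rounds as the security parameter and the depth of the computation grow. Under the same assumption, we give a protocol in which the client and the server exchange only four classical messages. For security parameter $\lambda$, the center sends $O(\lambda\log^4\lambda)$ qubits, which suffice for a computation of any polynomial size. The protocol is perfectly correct and is blind against every efficient malicious server. With one more message, the center needs to prepare nothing but single-qubit BB84 states. We also show that the trusted-center protocol of Liang [arXiv:1508.07778] is not blind.
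\end{abstract}

\maketitle

\section{Introduction}
In blind quantum computation (BQC), a client hires a server's quantum computer and keeps the job secret from its owner. A protocol is correct if the client obtains the right output from an honest server. It is blind if no server learns more than the size of the job. A third property, verifiability, lets the client detect a wrong answer, and is not treated here.

Childs \cite{childs} gave the first protocol. Broadbent, Fitzsimons and Kashefi (BFK) \cite{bfk} reduced the client's quantum work to preparing single qubits, and removed it altogether by using two entangled servers that cannot communicate. Li et al.\ \cite{li} let the servers communicate, but their client has to forward qubits. Liang \cite{liang} proposed a completely classical client assisted by a trusted center, which sends qubits to the server and a secret to the client. A similar center is used for verification in Ref.~\cite{mt}. Without a center, there is complexity-theoretic evidence against unconditional blindness for a classical client and one server \cite{acgk}, and the known protocols rest on public-key assumptions \cite{mahadev,bk,kkr}.

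A protocol with a center has two main costs: the qubits sent, and the rounds of interaction. Each is known to be reducible without public-key cryptography. Quantum garbled circuits \cite{by} remove the interaction, but their quantum size grows with the circuit. Zhang \cite{zhang} made the number of qubits independent of the circuit in the random oracle model, and Bartusek and Malavolta \cite{bm} did so from one-way functions, but both protocols have polynomially many rounds. To our knowledge, no protocol without public-key assumptions has had both a circuit-independent number of qubits and a constant number of rounds.

We review these protocols and then give one that has both. It assumes only one-way functions and uses four classical messages, of which the first two depend only on the size of the computation. It builds on the expansion step of Ref.~\cite{bm} and has two new ingredients. The first lets the server make all adaptive corrections of the BFK protocol by itself, without learning them. The second is a proof that many copies of the expansion can be run in parallel. We also show that the center can be a source of BB84 states.

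\section{Reviews and analysis}
Angles are written in units of $\pi/4$, as elements of $\mathbb{Z}_8$. Let $\omega=e^{i\pi/4}$ and $R(\phi)=\mathrm{diag}(1,\omega^\phi)$. The inner product of bit strings modulo 2 is $x\cdot y$, and the inner product modulo 8 is $\langle x,y\rangle$. A \emph{claw} with labels $K_0,K_1$ and phase $z\in\{0,1\}$ is the state
\[
|\cl(K_0,K_1,z)\rangle=\tfrac{1}{\sqrt2}\big(|0\rangle|K_0\rangle+(-1)^z|1\rangle|K_1\rangle\big).
\]
We call its first qubit the leading qubit.

\subsection{BFK single-server protocol}
The brickwork graph has $w$ rows, $D$ columns and $N=wD$ sites $g=(t,q)$, where $t$ is the column and $q$ the row. The vertical edges in column $t$ form a public matching $E_t$. A computation is a list of secret angles $\phi_g$. Up to the sign convention for angles, its output is a computational-basis measurement of $U_D\cdots U_1|+\rangle^{\otimes w}$, where
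\begin{equation}\label{eq:circuit}
U_t=H^{\otimes w}\Big(\bigotimes_{q}R(\phi_{t,q})\Big)\prod_{\{q,q'\}\in E_t}CZ_{qq'} .
\end{equation}
Any circuit of Hadamard, CNOT and $\pi/8$ gates, together with its classical input, can be put in this form with polynomial overhead \cite{bfk}. The protocol is as follows.
\begin{description}
\item[S1] Client sends the qubits $R(\theta_g)|+\rangle$ with random $\theta_g$, and Server entangles them along the graph.
\item[S2] For each site of the current column, Client sends $\delta_g=\theta_g+\phi'_g+4r_g$. Here $r_g$ is a random bit, and $\phi'_g$ is $\pm\phi_g$ or $\pm\phi_g+4$, depending on earlier outcomes.
\item[S3] Server measures at the angles $\delta_g$ and reports the outcomes. They repeat from {\bf S2} for the next column.
\end{description}
A center can send the qubits of {\bf S1} and tell Client the $\theta_g$. This gives a classical client at the cost of $N$ qubits and $D$ rounds.

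\subsection{Trusted-center protocol with Bell states}
In Ref.~\cite{liang} the center prepares $N$ Bell states indexed by random bits $(x_g,z_g)$. It sends the first halves to Server1 and the second halves, reordered by a random permutation $P$, to Server2. Client receives these bits and $P$.
\begin{description}
\item[L1] Client picks random $\tilde\theta_g$ and sends $\tilde\theta'_g=(-1)^{x_g}\tilde\theta_g+4z_g$ to Server1, who measures at these angles and returns bits $m_g$.
\item[L2] Client runs the BFK protocol with Server2, taking $\theta_{P(g)}=\tilde\theta_g+4m_g$.
\end{description}
The protocol is claimed to be blind when the servers communicate or are merged into one. It is not. Modulo 2, signs and multiples of 4 disappear, so $\tilde\theta'_g\equiv\theta_{P(g)}$ and $\delta_g\equiv\theta_g+\phi_g$. Summing over $g$ removes the permutation:
\[
\sum_g\tilde\theta'_g+\sum_g\delta_g\equiv\sum_g\phi_g\pmod 2 .
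\]
The classical messages alone therefore distinguish, with certainty, the all-zero computation from one with a single angle $\pi/4$.

\subsection{Protocols with few qubits}
Zhang \cite{zhang} expands a few claws into many and checks the server by a Hadamard-basis measurement. The expansion of Bartusek and Malavolta \cite{bm} is much simpler.
\begin{description}
\item[B1] Client sends $\log_2 n$ claws, whose leading qubits form an address $s$ in superposition. Entangled with them is one more claw, whose labels are a pseudorandom function of $s$.
\item[B2] Client sends a table which, in the branch with address $s$, discloses the labels of all $n$ output claws except the $s$th. Server prepares all $n$ claws. The result is the same in every branch.
\item[B3] Server measures the address claws in the Hadamard basis, and Client checks the outcomes.
\end{description}
They prove that a server passes the check and then finds both labels of a random output claw with probability at most $1/4$ plus a negligible term.

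Their protocol is interactive in two places. First, the bound $1/4$ is amplified by $\lambda$ sequential repetitions. Second, the claws are consumed by the protocol of Ref.~\cite{bk}, which, like the BFK protocol, returns to the client at each layer of non-Clifford gates. We remove both.

\section{Blind quantum computation with four classical messages}
The center has a quantum channel to Server and a private classical channel to Client. Each is used once. Client and Server share a classical channel. The center knows only the key length $\lambda$, a number of copies $k$, and a bound $\bar h$ such that $2\le N\le2^{\bar h}$. The choice $k=\bar h=\lceil\log_2^2\lambda\rceil$ covers every polynomial $N$ once $\lambda$ is large.

Put $h=\lceil\log_2N\rceil$. We number the sites $0,\ldots,N-1$ column by column and identify these numbers with $h$-bit strings. We use two pseudorandom functions with $\lambda$-bit keys: $F$, with values in $\{0,1\}^\lambda$, and $G$, with $\lambda$-bit inputs and values in $\mathbb{Z}_8^J$ for the $J$ given below. They must resist quantum circuits that make classical queries. Such functions exist if quantum-secure one-way functions do \cite{hill,ggm,zhandry}.

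We first explain how the adaptive corrections are removed. At site $g$, Server will obtain a measurement outcome $d_g\in\{0,1\}^L$, where $L=k\lambda$. This causes a Pauli error $Z^{e_g}$ with $e_g=d_g\cdot\Delta_g$, where the string $\Delta_g$ is known only to Client. To compensate for earlier errors, the angle at $g=(t,q)$ has to be
\begin{equation}\label{eq:angle}
\phi'_{g}=(-1)^{e_{t-1,q}}\phi_{g}+4e_{t-2,q}+4e_{t-1,q^*},
\end{equation}
where $q^*$ is the partner of $q$ in $E_t$. For a site that does not exist we set $d=\Delta=0$. For bit strings $d$ and $\Delta$ we have $(-1)^{d\cdot\Delta}=\prod_p(1-2\Delta_pd_p)$, and so, modulo 8,
\begin{align*}
(-1)^{d\cdot\Delta}&\equiv1-2\sum_p\Delta_pd_p+4\sum_{p<p'}\Delta_p\Delta_{p'}d_pd_{p'},\\
4(d\cdot\Delta)&\equiv4\sum_p\Delta_pd_p .
\end{align*}
Substituting in Eq.~(\ref{eq:angle}) gives
\begin{equation}\label{eq:linear}
\phi'_g=\langle\alpha_g,m_g\rangle .
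\end{equation}
The vector $m_g$ lists the constant 1, the bits of $d_{t-1,q}$, their pairwise products, and the bits of $d_{t-2,q}$ and $d_{t-1,q^*}$. Its length is $J=1+3L+\binom L2$, and Server can compute it. The coefficient vector $\alpha_g\in\mathbb{Z}_8^J$ depends only on $\phi_g$ and on the $\Delta$ of earlier sites, so Client knows it in advance. Client will send $\alpha_g$ encrypted in such a way that Server can still apply $R(\langle\alpha_g,m_g\rangle)$.

The protocol has three parts.

{\bf Initialization: The center sends claws to Server and their description to Client.}
\begin{description}
\item[P0-1] For each $i=1,\ldots,k$, the center sends Server $\bar h$ \emph{address claws} $|\cl(A_{i,a,0},A_{i,a,1},z_{i,a})\rangle$, $a=1,\ldots,\bar h$, and one \emph{seed claw} $|\cl(B_{i,0},B_{i,1},0)\rangle$. The $\lambda$-bit labels and the phases $z_{i,a}$ are uniform and independent.
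\item[P0-2] The center sends all labels and phases to Client. The address claws with $a>h$ are never used.
\end{description}

{\bf Stage 1: Client's preparation with Server.}
The $k$ copies are run in parallel, and we omit the index $i$.
\begin{description}
\item[P1-1] For all positions $j\in\{0,1\}^h$, bits $b$, and $a\le h$, Client computes
\begin{align*}
Y_{j,b}&=\textstyle\bigoplus_{a'=1}^hF(A_{a',j_{a'}};0,j,b),\\
K_{j,b}&=B_b\oplus Y_{j,b},\\
T_{j,b,a}&=K_{j,b}\oplus F(A_{a,1\oplus j_a};1,j,b),
\end{align*}
and sends the table $T$ (message 1).
\item[P1-2] The address claws are a superposition of the basis states $|s\rangle|A_{1,s_1},\ldots,A_{h,s_h}\rangle$. Controlled on them, Server fills $2^h$ registers as follows. For $j\ne s$, it takes the first $a$ with $j_a\ne s_a$, decrypts $K_{j,0}$ and $K_{j,1}$ from $T$ with the key $A_{a,s_a}$, and prepares $|\cl(K_{j,0},K_{j,1},0)\rangle$ in register $j$. For $j=s$, it swaps the seed claw into register $s$ and adds $Y_{s,b}$ to the label, controlled on the leading qubit $b$. It uncomputes all work space.
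\item[P1-3] Server measures each address claw in the Hadamard basis and sends the outcomes $y_a\in\{0,1\}^{1+\lambda}$ (message 2). Client stops unless, in every copy and for every $a\le h$,
\begin{equation}\label{eq:test}
y_a\cdot(1,A_{a,0}\oplus A_{a,1})=z_a .
\end{equation}
\end{description}

{\bf Stage 2: Client's computation with Server.}
\begin{description}
\item[P2-1] Client picks uniform shifts $\sigma_1,\ldots,\sigma_k\in\{0,1\}^h$ and a uniform $r\in\{0,1\}^\lambda$. From copy $i$, site $g$ is assigned the claw at position $g\oplus\sigma_i$, whose labels we call $K^g_{i,0}$ and $K^g_{i,1}$. Let $\Delta_g$ be the concatenation over $i$ of $K^g_{i,0}\oplus K^g_{i,1}$. Client sends $\sigma$, $r$ and, for all $g$,
\begin{equation}\label{eq:cipher}
\gamma_g=\alpha_g+\sum_{i=1}^k\big[G(K^g_{i,1};r)-G(K^g_{i,0};r)\big]
\end{equation}
(message 3).
\item[P2-2] Server prepares $w$ data qubits in $|+\rangle$. For $t=1,\ldots,D$ it applies the $CZ$ gates of $E_t$, processes each site $g=(t,q)$, and then applies $H^{\otimes w}$. To process $g$, it applies $R(\langle\gamma_g,m_g\rangle)$ to data qubit $q$, and does the following with each of the $k$ claws of $g$:
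\begin{enumerate}
\item apply a CNOT from qubit $q$ to the leading qubit and measure the latter, with outcome $c$;
\item apply $|K\rangle\mapsto\omega^{-(-1)^c\langle G(K;r),m_g\rangle}|K\rangle$ to the label register;
\item measure the label register in the Hadamard basis.
\end{enumerate}
The $k$ outcomes of the last step, concatenated, form $d_g$.
\item[P2-3] Server measures the data qubits, obtaining bits $o_q$, and sends all $o_q$ and $d_{D,q}$ (message 4). Client outputs the bits $o_q\oplus e_{D,q}$.
\end{description}

The center sends $k(\bar h+1)(\lambda+1)$ qubits. The classical messages contain $O(k\lambda N\log N+k^2\lambda^2N)$ bits, and all parties run in polynomial time.

\subsection{Correctness}
\begin{theorem}\label{th:correct}
With an honest Server, Client never stops early, and its output has exactly the distribution obtained by measuring $U_D\cdots U_1|+\rangle^{\otimes w}$.
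\end{theorem}
\begin{proof}
After {\bf P1-2}, in every branch $s$, the registers hold $\bigotimes_j|\cl(K_{j,0},K_{j,1},0)\rangle$ and the seed register is zero. The address claws are therefore unchanged and unentangled with the rest. The amplitude of the outcome $y_a$ is proportional to
\[
(-1)^{y_a\cdot(0,A_{a,0})}+(-1)^{z_a+y_a\cdot(1,A_{a,1})},
\]
which vanishes unless Eq.~(\ref{eq:test}) holds.

Consider one claw in {\bf P2-2}, with labels $K_0,K_1$. The first step maps the data state $|b\rangle$ to $|b\rangle|K_{b\oplus c}\rangle$. For either value of $c$, the second step multiplies the branch $b=1$, relative to the branch $b=0$, by
\[
\omega^{-\langle G(K_1;r)-G(K_0;r),\,m_g\rangle}.
\]
The third step, with outcome $d$, adds the relative sign $(-1)^{d\cdot(K_0\oplus K_1)}$. For every outcome, the map on the data is proportional to a unitary. By Eqs.~(\ref{eq:linear}) and (\ref{eq:cipher}), processing site $g$ thus applies $Z^{e_g}R(\phi'_g)$, up to a global phase.

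Let $|\psi_t\rangle=U_t\cdots U_1|+\rangle^{\otimes w}$ and $e_t=(e_{t,q})_q$. We claim that after column $t$ the data state is $X^{e_t}Z^{e_{t-1}}|\psi_t\rangle$, up to a phase. This holds for $t=0$. Suppose that it holds for $t-1$. The $CZ$ gates change the exponent of $Z$ on qubit $q$ to $e_{t-2,q}+e_{t-1,q^*}$, which the last two terms of Eq.~(\ref{eq:angle}) cancel. Since $R((-1)^e\phi)X^e$ equals $X^eR(\phi)$ up to a phase, the first term implements $R(\phi_g)$. The error is now $X^{e_{t-1}}Z^{e_t}$, and the Hadamard gates turn it into $X^{e_t}Z^{e_{t-1}}$. The claim for $t=D$ proves the theorem.
\end{proof}

\subsection{Blindness}
A malicious Server is any polynomial-size quantum circuit that takes part in the protocol and finally outputs a bit. We even let it choose the angles $\phi_g$ and announce them with message 2. The \emph{ideal execution} is the same protocol with every $\gamma_g$ replaced by a uniform element of $\mathbb{Z}_8^J$. It makes no use of the angles, so blindness follows if Server cannot tell it from the real execution.

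Let $\epsilon$ bound the advantage in distinguishing $F$ or $G$ from a random function, over circuits as large as the experiment in the proof of Lemma~\ref{lem} below. That size is polynomial in $\lambda$, $k$, $\bar h$, $N$ and the size of Server. Put
\[
\eta=2(h+1)\epsilon+2^{-\lambda}.
\]

\begin{theorem}\label{th:blind}
The probabilities that Server outputs 1 in the real and ideal executions differ by at most
\[
N\big(2^{-k}+\sqrt{2\eta}\big).
\]
This is negligible when $N$ is polynomial in $\lambda$ and $k=\lceil\log_2^2\lambda\rceil$.
\end{theorem}

\begin{proof}
There are three steps.

\emph{1. The check is a projector.} Let $\xi$ denote the center's labels. We count the unused address claws, which are independent of everything else, as part of Server's initial state. The phases $z_{i,a}$ occur only in {\bf P0-1} and in Eq.~(\ref{eq:test}). We may therefore let the center prepare each address claw as
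\[
\tfrac1{\sqrt2}\big(|0\rangle_{C_{i,a}}|0,A_{i,a,0}\rangle+|1\rangle_{C_{i,a}}|1,A_{i,a,1}\rangle\big),
\]
keep the qubit $C_{i,a}$, and obtain $z_{i,a}$ at the time of the check by measuring it in the Hadamard basis. This purification is familiar from certified deletion \cite{bkdel}.

Let $\hat z_{i,a}$ be the left side of Eq.~(\ref{eq:test}). When message 2 arrives, apply $Z^{\hat z_{i,a}}$ to $C_{i,a}$. Write $C_i=(C_{i,1},\ldots,C_{i,h})$, and let $\Pi_i$ project $C_i$ onto $|+\rangle^{\otimes h}$. The check now succeeds with projector $\Pi=\Pi_1\cdots\Pi_k$.

After purifying Server, the state just before the check is, for fixed $\xi$, a unit vector $|\Psi\rangle$. It lies in three registers: $C=(C_1,\ldots,C_k)$, Client's record $M$ of message 2, and Server's register $S$. All operators below are block diagonal in the computational basis of $M$, so $M$ can be treated as classical.

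\emph{2. Hybrids.} In hybrid $\mathcal H_g$, the ciphertexts $\gamma_0,\ldots,\gamma_{g-1}$ are real and the others are uniform. Thus $\mathcal H_N$ is the real execution and $\mathcal H_0$ the ideal one. We fix $g$ and compare $\mathcal H_{g+1}$ with $\mathcal H_g$. They agree when the check fails.

Include all of Server's work space in $S$. Given message 3, which we call $\mu$, its output is then determined by an observable $O(\mu)$ on $S$ with eigenvalues $\pm1$, where $+1$ means output 1. This observable is also an efficiently implementable unitary. For fixed shifts $\sigma$, define a \emph{sample} $(\beta,\mu)$ as follows. The bit $\beta$ and the string $r$ are uniform, and $\mu$ is formed as in $\mathcal H_{g+1}$ if $\beta=0$ and as in $\mathcal H_g$ if $\beta=1$. Let
\[
Q_\sigma=\E_{(\beta,\mu)}\big[(-1)^\beta O(\mu)\big].
\]
This operator is Hermitian and has norm at most 1. The difference between the two hybrids is
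\[
p_g=\E_\xi\,\langle\Psi|\,\Pi\otimes\E_\sigma Q_\sigma\,|\Psi\rangle .
\]

After a successful check, $C$ is in the uniform superposition, so the shifts can be read from $C$ itself. For $s=(s_1,\ldots,s_k)$ with $s_i\in\{0,1\}^h$, put $\sigma(s)_i=s_i\oplus g$ and
\[
Q=\sum_s|s\rangle\langle s|_C\otimes Q_{\sigma(s)} .
\]
Then $\Pi Q\Pi=\Pi\otimes\E_\sigma Q_\sigma$, and hence
\begin{equation}\label{eq:pg}
|p_g|\le\E_\xi\big\|Q\,\Pi|\Psi\rangle\big\| .
\end{equation}

\emph{3. Removing one check.} Let $W_i=2\Pi_i-I$, which is unitary. Substituting $\Pi_i=(I+W_i)/2$ for $i=1,\ldots,k$ in turn gives
\begin{align}
\Pi&=2^{-k}W_1\cdots W_k+\sum_{i=1}^k2^{-i}V_i,\label{eq:split}\\
V_i&=W_1\cdots W_{i-1}\,\Pi_{i+1}\cdots\Pi_k .\notag
\end{align}
The first term contributes at most $2^{-k}$ to Eq.~(\ref{eq:pg}). By Lemma~\ref{lem} below and Jensen's inequality, the others contribute at most $\sum_i2^{-i}\sqrt{2\eta}\le\sqrt{2\eta}$. Summing over $g$ proves the theorem.
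\end{proof}

The operator $V_i$ does not act on $C_i$. In that term, site $g$ is assigned precisely the claw that the table of copy $i$ does not disclose. The lemma makes use of this.

\begin{lemma}\label{lem}
For every $i$, $\ \E_\xi\|QV_i|\Psi\rangle\|^2\le2\eta$.
\end{lemma}
\begin{proof}
The left side is the mean of the output $\chi\in\{0,\pm1\}$ of the following efficient experiment.
\begin{enumerate}
\item Produce $|\Psi\rangle$ and apply $W_1,\ldots,W_{i-1}$. Measure $\Pi_{i+1},\ldots,\Pi_k$, and output 0 if one of them fails.
\item Measure $C$, obtaining $s$, and set $\sigma=\sigma(s)$. Draw two independent samples $(\beta,\mu)$ and $(\beta',\mu')$, and call their random strings $r$ and $r'$.
\item Run the Hadamard test of the unitary $O(\mu)O(\mu')$. Its result $\pm1$ has mean $\mathrm{Re}\langle O(\mu)O(\mu')\rangle$. Output this result times $(-1)^{\beta+\beta'}$.
\end{enumerate}
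Indeed, $Q_\sigma^2=\E[(-1)^{\beta+\beta'}O(\mu)O(\mu')]$, and this operator is Hermitian.

We now make the states of copy $i$ classical. The register $C_i$ undergoes only the diagonal gates $Z^{\hat z_{i,a}}$ and a computational-basis measurement. We can omit these gates and measure $C_i$ at the start. From here on we drop the index $i$ and write $s$ for $s_i$. Server then receives the address states $|s_a,A_{a,s_a}\rangle$ for a uniform $s$. For the seed claw we have
\[
|\cl(B_0,B_1,0)\rangle\langle\cl(B_0,B_1,0)|\le2\,\E_{u}|u,B_u\rangle\langle u,B_u| ,
\]
where $u$ is a uniform bit. For fixed $\xi$, the squared norm $\|QV_i|\Psi\rangle\|^2$ is a positive linear functional of the density matrix sent. So it suffices to prove $\E\chi\le\eta$ when the seed claw is replaced by $|u,B_u\rangle$.

The $h$ labels $A_{a,1\oplus s_a}$ now occur only as keys of $F$, at classical inputs. Replace the corresponding functions by independent random functions $f_a$. This changes $\E\chi$ by at most $2h\epsilon$.

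We claim that $K^*=K_{s,1\oplus u}$ is now uniform and independent of the states sent, the table, and the other labels $K_{j,b}$.
\begin{itemize}
\item For $j\ne s$, there is an $a$ with $j_a=1\oplus s_a$. Then $Y_{j,b}$ contains the term $f_a(0,j,b)$, which is used only in forming $K_{j,b}$. So the labels $K_{j,b}$ with $j\ne s$ are jointly uniform and independent of $B_0$ and $B_1$. The entries $T_{j,b,a}$ with $j\neq s$ are formed from these labels and from masks that do not involve $B_0$ or $B_1$.
\item Each entry $T_{s,b,a}$ is masked by $f_a(1,s,b)$, which is used nowhere else. These entries are uniform and independent of the rest.
\end{itemize}
The uniform string $B_{1\oplus u}$ therefore influences nothing but $K^*=B_{1\oplus u}\oplus Y_{s,1\oplus u}$, which proves the claim.

It remains to see where $K^*$ is used. In this copy, position $s$ is assigned to site $g$ and to no other site. The vector $\alpha_g$ and the ciphertexts before $\gamma_g$ involve only labels of sites before $g$, and the ciphertexts after $\gamma_g$ are uniform. So $K^*$ enters only through the term $\pm G(K^*;r)$ in $\gamma_g$ when $\beta=0$, and through $\pm G(K^*;r')$ in the second sample when $\beta'=0$. Replace $G(K^*;\cdot)$ by a random function, which changes $\E\chi$ by at most $2\epsilon$.

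If $r\ne r'$, the $g$th ciphertexts of the two samples are now uniform and independent of everything else, whatever $\beta$ and $\beta'$ are. The sign $(-1)^{\beta+\beta'}$ is then independent of the result of the Hadamard test, and $\chi$ has mean zero. The event $r=r'$ has probability $2^{-\lambda}$. Altogether, $\E\chi\le2(h+1)\epsilon+2^{-\lambda}=\eta$.
\end{proof}

\subsection{A center that prepares single qubits}
The claws of {\bf P0-1} are entangled states of $\lambda+1$ qubits. We now let Server assemble them from the BB84 states $|0\rangle,|1\rangle,|+\rangle,|-\rangle$.

Call a claw \emph{short} if its labels $x_0,x_1$ are single bits. A CNOT from the label to the leading qubit turns a short claw into $|\pm\rangle|x_0\rangle$ if $x_0=x_1$, and into $|x_0\rangle|\pm\rangle$ otherwise. So the center can deliver a short claw by sending two BB84 states. Let $\ell=4\lambda+1$, and change the protocol as follows.
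\begin{description}
\item[Q1] In place of each claw, the center sends $\ell$ short claws with uniform labels $x_{p,0},x_{p,1}$ and uniform phases $z_p$, for $p=1,\ldots,\ell$. For a seed claw, the phases are conditioned on $\bigoplus_pz_p=0$. Client receives all these bits.
\item[Q2] In each group, Server applies CNOTs from the first leading qubit to the other leading qubits and measures them. It reports the outcomes $c_p$, with $c_1=0$. It now holds a claw with $\ell$-bit labels $\Lambda_b=(x_{p,b\oplus c_p})_p$ and phase $\bigoplus_pz_p$.
\item[Q3] After all reports have arrived, Client picks a uniform binary $\lambda\times\ell$ matrix $\Gamma$ and adds it to message 1. Wherever a label $\Lambda$ served as a key of $F$ or $G$, the key is now $\Gamma\Lambda$. The outputs of $F$ have $\ell$ bits, and $L=k\ell$.
\end{description}
The report in {\bf Q2} is the only additional message. It can be sent before anything about the computation is known.

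\begin{theorem}\label{th:bb84}
The modified protocol uses $2\ell k(\bar h+1)$ BB84 states. It satisfies Theorem~\ref{th:correct}, and it satisfies Theorem~\ref{th:blind} with $\eta$ replaced by $\eta+(h+1)2^{-\lambda}$.
\end{theorem}
\begin{proof}
The proof of correctness is unchanged. For blindness, include $\Gamma$ and the seed phases in $\xi$, and include the reports in $M$.

For an address claw, purify each $z_p$ by a qubit that holds a copy of the leading bit $b_p$. The check uses only $\bigoplus_pz_p$, which is the outcome of measuring $X^{\otimes\ell}$ on these qubits. Once $c$ is reported, apply to them the isometry
\[
|b\rangle\mapsto|v\rangle\,|b\oplus c\oplus v^\ell\rangle,\qquad v=\mathrm{majority}(b\oplus c),
\]
where $v^\ell$ is $v$ repeated $\ell$ times. Since $\ell$ is odd, complementing $b$ flips $v$ and fixes the second register. So $X^{\otimes\ell}$ becomes $X$ on the qubit $v$. We take this qubit as $C_{i,a}$ and leave the second register alone. The three steps in the proof of Theorem~\ref{th:blind} then apply as written.

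In Lemma~\ref{lem}, all purifying qubits of copy $i$ can again be measured at the start. For the seed claw, averaging over phases of even parity leaves coherence only between a string $b$ of leading bits and its complement. The averaged state is therefore at most twice its dephased version, as before. We may thus assume that, in each of the $h+1$ groups of copy $i$, Server receives the basis states $|b_p,x_{p,b_p}\rangle$. The majority $v$ of $b\oplus c$ plays the role of $s_a$ or $u$.

There are at least $2\lambda+1$ positions $p$ with $b_p\oplus c_p=v$. At each of them, $\Lambda_{1\oplus v}$ has the bit $x_{p,1\oplus b_p}$. These bits were not sent and do not occur in $\Lambda_v$, so they are uniform and independent of $\Lambda_v$ and of the reports. The set of positions is fixed before $\Gamma$ is drawn. The corresponding columns of $\Gamma$ thus have rank $\lambda$, except with probability at most $2^{-\lambda-1}$. Excluding these $h+1$ events changes $\E\chi$ by at most $(h+1)2^{-\lambda}$.

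The keys $\Gamma A_{a,1\oplus s_a}$ are then uniform and independent, and the labels $A_{a,1\oplus s_a}$ are used only through these keys. So the functions can be replaced by $f_a$ as before. After this, $B_{1\oplus u}$ again influences only $K^*$, which is used only through $\Gamma K^*$. That key is uniform and independent for the same reason, and the rest of the proof is unchanged.
\end{proof}

\section{Discussions}
Table~\ref{tab} compares the protocols. In Refs.~\cite{zhang,bm} the client sends the qubits itself. Our center can likewise be merged with the client, so the improvement also holds in their setting. The gain over Ref.~\cite{bm} lies in the number of rounds and in the simplicity of the states. Our center evaluates no cryptographic function, and it can be an ordinary BB84 source.

\begin{table}[t]
\caption{\label{tab}Protocols in which Client is classical apart from the preparation of the qubits counted here. OWF stands for one-way functions and RO for a random oracle. In the last two rows, $k=\bar h=\lceil\log_2^2\lambda\rceil$.}
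\begin{ruledtabular}
\begin{tabular}{llll}
Protocol&Security&Qubits&Messages\\ \hline
BFK \cite{bfk}&perfect&$N$&$O(D)$\\
Liang \cite{liang}&not blind&$2N$&$O(D)$\\
Zhang \cite{zhang}&RO&$\mathrm{poly}(\lambda)$&$\mathrm{poly}(\lambda,N)$\\
Ref.~\cite{bm}&OWF&$\mathrm{poly}(\lambda)$&$\mathrm{poly}(\lambda,D)$\\
Here, claws&OWF&$O(\lambda\log^4\lambda)$&4\\
Here, BB84&OWF&$O(\lambda\log^4\lambda)$&5
\end{tabular}
\end{ruledtabular}
\end{table}

Stage 1 is the expansion of Ref.~\cite{bm}, modified so that the center sends independent claws. For a single copy, Eq.~(\ref{eq:split}) corresponds to the splitting behind their bound $1/4$, and choosing the positions after the check is also their idea. What is new in our analysis is that the remainder of the splitting is a unitary on a register held by the reduction. This allows all copies to be treated at once, without rewinding. The analysis also yields pseudorandom pads directly, so the claws need not be glued together or converted by further interaction.

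Stage 2 also has precedents. Zhang \cite{zhang19} applies phases through tables keyed by labels, and Mahadev \cite{mahadev} removes a claw by a Hadamard measurement at the price of a Pauli error. In Eq.~(\ref{eq:cipher}), the two branches of a claw act like the two parties in function secret sharing \cite{bgi}. Earlier gadgets for correcting encrypted Pauli errors without interaction either use fully homomorphic encryption \cite{dss,mahadev} or grow exponentially with the depth \cite{speelman}. Ours do not grow, for two reasons. The angle in Eq.~(\ref{eq:linear}) is exact modulo 8, so each new error is linear in the new outcome. In addition, that outcome has only $L$ bits, however long the ciphertext is.

The protocol has limitations. Its blindness is computational, whereas that of the BFK protocol is unconditional. Theorem~\ref{th:blind} concerns Server's view of the protocol, and gives neither verifiability nor a guarantee when Client's output is later disclosed. One delivery from the center supports one run of Stage 1, although the size of that run can be chosen afterwards. We do not know whether two messages can suffice with a number of qubits independent of $N$.

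\section{Conclusions}
We reviewed the BFK protocol, the trusted-center protocol with Bell states, and the protocols with few qubits, and found that the second leaks information about the computation. We then gave a single-server protocol whose client is completely classical and whose center sends a number of qubits independent of the computation. Assuming only one-way functions, it delegates any polynomial-size quantum computation blindly in four classical messages, or in five if the center prepares only BB84 states.

\end{document}
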